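# A short proof of the Barles–Da Lio Hölder estimates for Neumann-type problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barles and Da Lio proved Hölder estimates up to the boundary for viscosity solutions in two settings: degenerate elliptic equations with oblique derivative conditions, and uniformly elliptic equations with nonlinear Neumann conditions. We prove both theorems by one short argument. We freeze the coefficients at a maximum point of the doubled problem and absorb the resulting errors in an exponential boundary layer. The only nonelementary tool is the theorem of sums. The proof also gives every exponent $\alpha<1$ without Hölder continuity of the inhomogeneous term in the oblique condition, and it removes two hypotheses on the nonlinear condition.

## 1. The result

Let $O\subset\mathbb R^n$ be a domain with $C^2$ boundary. Let $d$ be the signed distance to $\partial O$, positive in $O$. In a tubular neighbourhood of $\partial O$, the function $d$ is $C^2$, the field $\nu=-Dd$ extends the outer unit normal, and $\pi(x)=x+d(x)\nu(x)$ is the nearest boundary point. We consider
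$$F(x,u,Du,D^2u)=0\ \text{ in }O,\qquad G(x,u,Du)=0\ \text{ on }\partial O,\tag{1}$$
with $F$ and $G$ continuous.

Solutions $u\in C(\overline O)$ are understood in the viscosity sense of [CIL, §7]. That is, if $(p,M)\in\overline J^{2,+}_{\overline O}u(x)$, then either $F(x,u(x),p,M)\le0$, or $x\in\partial O$ and $G(x,u(x),p)\le0$. The reversed inequalities are required for $\overline J^{2,-}_{\overline O}u(x)$.

The following hypotheses and their labels are those of [BD]. Each is required for every $R>0$ and $|u|,|v|\le R$, with constants and functions that may depend on $R$. We write $\hat p=p/|p|$.

**(H2)** For $b>0$,
$$\begin{aligned}F(x,u,p,M)-F(y,v,q,M+bI)\le{}&\omega_1\big(|x-y|(1+|p|+|q|)+\varpi(|p|\wedge|q|)|p-q|\big)\|M\|+\omega_2(b)\\&+C_1+C_2(|p|^2+|q|^2)+C_3|x-y|(|p|^3+|q|^3).\end{aligned}$$
Here $\omega_1,\omega_2,\varpi\ge0$ and $\omega_1(0+)=0$. As $t\to\infty$, $\omega_2(t)=O(t)$ and $\varpi(t)\to0$.

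**(H3a)** (Relative to a vector field $\gamma$ on $\partial O$.) There is a Lipschitz field of symmetric matrices $A\ge c_0I>0$ on $\overline O$, with $A\gamma=\nu$ on $\partial O$, such that for $N\ge0$ and $|p|>p_*$,
$$F(x,u,p,M+N)-F(x,u,p,M)\le-\lambda\big\langle N\,\widehat{A(x)^{-1}p},\widehat{A(x)^{-1}p}\big\rangle+\omega_3(|p|)\|N\|.$$
Here $\lambda,p_*>0$, and $\omega_3(t)\to0$ as $t\to\infty$.

**(H3b)** $F(x,u,p,M+N)-F(x,u,p,M)\le-\lambda\operatorname{Tr}N$ for $N\ge0$, where $\lambda>0$.

**(G1)** $G(x,u,p+t\nu(x))-G(x,u,p)\ge\mu t$ for $t\ge0$, where $\mu>0$.

**(G2)** $|G(x,u,p)-G(y,v,q)|\le C_4\big((1+|p|+|q|)|x-y|+|p-q|+|u-v|\big)$.

Fix $x_0\in\overline O$ and write $B_s=B(x_0,s)$. Choose $r_0\in(0,1]$ so that $\overline B_{3r_0}$ lies in $O$ if $x_0\in O$, and in the tubular neighbourhood if $x_0\in\partial O$. Put $U=\overline O\cap\overline B_{3r_0}$.

**Theorem.** *Assume (H2) and one of the following.*

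- *Linear case: $G=\langle\gamma(x),p\rangle+a(x)u+g(x)$ with $a,g$ continuous, and (H3a) holds.*
- *Nonlinear case: (G1), (G2) and (H3b) hold.*

*Let $u$ be a continuous viscosity solution of (1), with $|u|\le R$ on $U$. Then for every $\alpha\in(0,1)$,*
$$|u(x)-u(y)|\le C|x-y|^\alpha\qquad(x,y\in\overline O\cap B_{r_0}).$$
*In particular, $u\in C^{0,\alpha}_{\rm loc}(\overline O)$. The constant $C$ depends only on the following* **data**:

- *$n,\alpha,r_0,R$ and the constants and functions in the hypotheses, with $A$ entering through $c_0$ and $\|A\|_{C^{0,1}(U)}$;*
- *if $x_0\in\partial O$, a bound for $D^2d$ on $\overline B_{3r_0}$, and bounds for $|a|,|g|$ on $U\cap\partial O$ (linear case) or for $|G(x_0,0,0)|$ (nonlinear case).*

### Previous results

Barles and Da Lio [BD, Theorem 2.1] prove the linear case when $a$ is Lipschitz and $g\in C^{0,\beta}_{\rm loc}$. They obtain $\alpha=\beta$ if $\beta<1$, and every $\alpha<1$ if $\beta=1$. They prove the nonlinear case [BD, Theorem 2.2] under two further hypotheses:

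- **(G3)** $\langle D_pG,p\rangle-G$ is bounded for $p$ away from $0$;
- **(G4)** $t^{-1}G(x,u,tp)$ converges locally uniformly as $t\to\infty$.

Conditions (G2) and (G3) bound $|G(x_0,0,0)|$. So the theorem above contains both of their theorems, including the dependence of the constants.

I know of no proof other than theirs at that level of generality. Later results reach stronger conclusions, or allow rougher data, under different structure conditions:

- Milakis and Silvestre [MS] and Li and Zhang [LZ] develop the regularity theory of uniformly elliptic equations with Neumann and linear oblique conditions, respectively. For bounded boundary data, [LZ, Theorem 1.1] gives some exponent $\alpha>0$ by a Harnack inequality.
- Patrizi [P1, P2] proves Lipschitz estimates for Neumann problems for Isaacs operators and the $\infty$-Laplacian.
- Bessa and Ricarte [BR] and Huo [H] prove $C^{1,\alpha}$ estimates under linear oblique conditions, when the principal part is a uniformly elliptic operator multiplied by a scalar function of the gradient.

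### What is new

The main contribution is the proof. In [BD], the test function is built by mollifying the boundary coefficients at a variable scale, and its second derivatives are estimated in all variables. Extra space variables handle the dependence of $G$ on $u$ and its lack of homogeneity. The boundary is flattened in the nonlinear case. The argument is then run twice, first for small $\alpha$.

None of these steps is needed here. Three devices replace them.

1. **Freezing and a boundary layer.** At a maximum point with $|x-y|=r$, freezing the coefficients causes only a bounded error in the boundary condition. The function $re^{-\Lambda d/r}$ absorbs any bounded error. Its gradient is $O(1)$ and its Hessian is $O(1/r)$, and both are negligible in the equation.
2. **A logarithmic profile.** The modulus $\kappa\log(1+Lt^\alpha)$ handles the quadratic growth of $F$ for every $\alpha$ in one pass.
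3. **A minimum of quadratics.** One such formula gives the test function for a frozen nonlinear condition. This is not needed in the linear case.

The statement also improves. It needs no modulus of continuity for $a$, $g$ or $D^2d$, and neither (G3) nor (G4). For example, let $p'$ denote the tangential part of $p$ on the boundary of a bounded domain. Then $G=\langle\nu,p\rangle+|p'|\sin\log(1+|p'|)$ is covered, although it violates both conditions when $n\ge2$.

Several ingredients are classical. The use of a concave modulus in the doubling argument is due to Ishii and Lions [IL]. The form $\langle AY,Y\rangle$ with $A\gamma=\nu$ comes from Lions and Sznitman [LS] and Lions [L]. The idea of solving $G=0$ for the normal component, and using the root as the coefficient of a cross term, is taken from Barles [B] and [BD]. The logarithm is a form of the usual exponential change of unknown for quadratic growth, and the minimum of quadratics is a variant of inf-convolution.

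### The one result we quote

**Theorem of sums** ([CIL, Theorem 3.2], for a function of $x-y$). *Let $u_1,u_2$ be continuous on a locally compact set $S\subset\mathbb R^n$. Suppose that $u_1(x')-u_2(y')-f(x'-y')$ has a local maximum on $S\times S$ at $(x,y)$, where $f$ is $C^2$ near $x-y$. Put $p_0=Df(x-y)$ and $H=D^2f(x-y)$. Then for each $\varepsilon>0$ there are symmetric matrices $X_1,X_2$ with $(p_0,X_1)\in\overline J_S^{2,+}u_1(x)$ and $(p_0,X_2)\in\overline J_S^{2,-}u_2(y)$ such that, for all $v,v'\in\mathbb R^n$,*
$$-(\varepsilon^{-1}+2\|H\|)(|v|^2+|v'|^2)\le\langle X_1v,v\rangle-\langle X_2v',v'\rangle\le\langle(H+2\varepsilon H^2)(v-v'),v-v'\rangle.\tag{2}$$

## 2. The frozen problem

We write the proof for $x_0\in\partial O$. For $x_0\in O$, omit every term and assertion involving $d$, $\nu$ or $G$, and use the linear construction in the Lemma below, taking $A=I$ under (H3b).

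The letter $K$ denotes large constants that depend only on the data and may change from line to line. The same applies to the constants in $O(\cdot)$.

**Frozen boundary operators.** For $\xi\in U$, set
$$G_\xi(p)=\langle A(\xi)^{-1}\nu(\xi),p\rangle\quad\text{(linear case)},\qquad G_\xi(p)=G(\pi(\xi),0,p)\quad\text{(nonlinear case)}.$$
The maps $\nu$ and $\pi$ are Lipschitz on $U$, and $\nu\circ\pi=\nu$. Hence, in both cases,
$$G_\xi(p+t\nu(\xi))\ge G_\xi(p)+t/K\qquad(t\ge0),\tag{3}$$
$$|G_\xi(p)-G_\eta(q)|\le K\big((1+|p|)|\xi-\eta|+|p-q|\big),\qquad|G_\xi(0)|\le K,\tag{4}$$
$$|G(x,u(x),p)-G_x(p)|\le K\qquad(x\in U\cap\partial O).\tag{5}$$

**The profile.** Let $0<\kappa\le1\le L$ be parameters. *The constants $K$ never depend on $\kappa$ or $L$.* Put
$$w(t)=\kappa\log(1+Lt^\alpha),\qquad\tau(t)=\frac{w'(t)}t=\frac{\kappa\alpha Lt^{\alpha-2}}{1+Lt^\alpha}.$$
Then
$$tw'(t)=t^2\tau(t)\le\kappa,\qquad\theta(t):=-\frac{t\tau'(t)}{\tau(t)}=2-\frac{\alpha}{1+Lt^\alpha}\in[2-\alpha,2].\tag{6}$$
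Let $Q$ be a quadratic polynomial, and let $Y$ be a point with $Q(Y)>0$. Put $\rho=\sqrt{Q(Y)}$ and $P=\frac12DQ(Y)$. Then $f=w(\sqrt Q)$ satisfies
$$Df(Y)=\tau(\rho)P,\qquad D^2f(Y)=\tau(\rho)\Big(\tfrac12D^2Q-\theta(\rho)\frac{P\otimes P}{\rho^2}\Big).\tag{7}$$

The next lemma supplies a substitute for $|Y|$ that is adapted to $G_\xi$.

**Lemma.** *For all $\kappa$ and $L$ there is a continuous function $(\xi,Y)\mapsto\rho_\xi(Y)$ on $U\times\mathbb R^n$ satisfying*
$$|Y|/K\le\rho_\xi(Y)\le K|Y|,\qquad|\rho_\xi(Y)-\rho_\eta(Y)|\le K|\xi-\eta||Y|,\tag{8}$$
*with the following property. For each $\xi$ and each $Y\ne0$, some $C^2$ function $f$ touches $w\circ\rho_\xi$ locally from above at $Y$, and the quantities*
$$p_0=Df(Y),\qquad H=D^2f(Y),\qquad T=\tau(\rho_\xi(Y)),\qquad Z=\langle\nu(\xi),Y\rangle$$
*satisfy*
$$T|Y|/K\le|p_0|\le KT|Y|,\qquad\|H\|\le KT,\qquad\langle H\hat Y,\hat Y\rangle\le-T/K,\tag{9}$$
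$$-K(1+TZ^-)\le G_\xi(p_0)\le K(1+TZ^+),\tag{10}$$
*where $Z^\pm=\max(\pm Z,0)$. In the linear case, $p_0=TA(\xi)Y$.*

*Proof in the linear case.* Take $\rho_\xi(Y)^2=\langle A(\xi)Y,Y\rangle$ and $f=w\circ\rho_\xi$. Then (8) is clear. By (6) and (7),
$$p_0=TA(\xi)Y,\qquad\|H\|\le KT,\qquad\langle HY,Y\rangle\le-(1-\alpha)T\rho_\xi(Y)^2.$$
This gives (9). Finally, $G_\xi(p_0)=TZ$, which gives (10). ∎

The nonlinear case of the Lemma is proved in Section 4.

## 3. Proof of the Theorem

We will choose $\kappa$ small and then $L$ large. The symbol $o(1)$ denotes a quantity that tends to $0$ as $L\to\infty$, at a rate depending only on $\kappa$ and the data.

### Step 1. Doubling the variables

On $U\times U$, let
$$\Phi(x,y)=u(x)-u(y)-w\big(\rho_x(x-y)\big)-\frac{2R}{r_0}\operatorname{dist}(x,B_{r_0}).$$
Since $w(t)\le Lt^\alpha$, it suffices to prove $\Phi\le0$ for some $\kappa$ and $L$ depending only on the data.

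Suppose that $\Phi$ has a positive maximum at $(\bar x,\bar y)$, and put $r=|\bar x-\bar y|$. Then $r>0$, $\bar x\in B_{2r_0}$ and $w(r/K)\le2R$. Therefore
$$Lr^\alpha\le Ke^{2R/\kappa}.\tag{11}$$
In particular $r=o(1)$, and we take $L$ large enough that $r\le r_0/2$.

### Step 2. Freezing and adding a boundary layer

Define
$$W=\{(x,y)\in\overline O\times\overline O:\ |x-\bar x|\le r/4,\ |y-\bar y|\le r/4\}\subset U\times U,$$
$$\Phi_0(x,y)=u(x)-u(y)-w\big(\rho_{\bar x}(x-y)\big).$$
By (6) and (8), $|w(\rho_x(Y))-w(\rho_{\bar x}(Y))|\le K|x-\bar x|$. The last term of $\Phi$ is also Lipschitz. So the maximality of $(\bar x,\bar y)$ gives
$$\Phi_0\le\Phi_0(\bar x,\bar y)+K_1r\quad\text{on }W,$$
where $K_1$ depends only on the data.

For a constant $\Lambda>0$, to be fixed in Step 3, put
$$\zeta_z(x)=16(K_1+3)\frac{|x-z|^2}{r}+re^{-\Lambda d(x)/r},\qquad\Psi(x,y)=\Phi_0(x,y)-\zeta_{\bar x}(x)-\zeta_{\bar y}(y).$$
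Whatever the value of $\Lambda$, we have $\Psi(\bar x,\bar y)\ge\Phi_0(\bar x,\bar y)-2r$. At points of $W$ where $|x-\bar x|=r/4$ or $|y-\bar y|=r/4$, we have $\Psi\le\Phi_0(\bar x,\bar y)-3r$. Hence a maximum point of $\Psi$ on $W$ is a local maximum point relative to $\overline O\times\overline O$. From now on, $(x,y)$ denotes such a point.

Put $Y=x-y$, so that $r/2\le|Y|\le3r/2$. Take $f,p_0,H,T,Z$ from the Lemma at $(\bar x,Y)$. Since $\rho_{\bar x}(Y)$ is comparable to $r$, (6) and (9) give
$$Tr^2\le K\kappa,\qquad Tr/K\le|p_0|\le KTr.\tag{12}$$
By (11) and the formula for $\tau$, we have $Tr\ge K^{-1}\kappa e^{-2R/\kappa}Lr^{\alpha-1}$. Since $r\le1$, it follows that
$$\frac1{Tr}=o(1).\tag{13}$$
Set
$$p=p_0+D\zeta_{\bar x}(x),\qquad q=p_0-D\zeta_{\bar y}(y).$$

### Step 3. The boundary inequalities fail

In this step the constants $K$ do not depend on $\Lambda$. Taylor's formula gives
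$$Z=d(y)-d(x)+O(r^2).$$

Suppose $x\in\partial O$. Then $Z^-\le Kr^2$, so (10) and (12) give $G_{\bar x}(p_0)\ge-K$. Since $r|p_0|\le K$, (4) gives $G_x(p_0)\ge-K$. Moreover,
$$|p-p_0-\Lambda\nu(x)|\le8(K_1+3).$$
By (3)–(5), we conclude that
$$G(x,u(x),p)\ge\Lambda/K-K.$$

Suppose $y\in\partial O$. Then $Z^+\le Kr^2$ and $|q-p_0+\Lambda\nu(y)|\le8(K_1+3)$. The same argument gives
$$G(y,u(y),q)\le K-\Lambda/K.$$

Fix $\Lambda$, depending only on the data, so that
$$G(x,u(x),p)>0\ \text{ if }x\in\partial O,\qquad G(y,u(y),q)<0\ \text{ if }y\in\partial O.\tag{14}$$
With $\Lambda$ fixed, the definition of $\zeta_z$ gives
$$|p-p_0|+|q-p_0|\le K,\qquad\|D^2\zeta_{\bar x}(x)\|+\|D^2\zeta_{\bar y}(y)\|\le b:=K/r.\tag{15}$$
By (12) and (13), $|p|$ and $|q|$ are comparable to $Tr$ for large $L$, and they tend to infinity with $L$.

### Step 4. The equation gives a contradiction

Since $f$ touches $w\circ\rho_{\bar x}$ from above, the theorem of sums applies at $(x,y)$ to $u_1=u-\zeta_{\bar x}$, $u_2=u+\zeta_{\bar y}$ and $f$. Take $\varepsilon=1/(4K^3T)$, with $K$ as in (9). Then
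$$\langle(H+2\varepsilon H^2)\hat Y,\hat Y\rangle\le-T/(2K).$$
In (2), choose in turn $v=0$ or $v'=0$, then $v=v'$, and then $v=-v'=\hat Y$. This gives
$$\|X_1\|+\|X_2\|\le KT,\qquad X_1\le X_2,\qquad\langle(X_2-X_1)\hat Y,\hat Y\rangle\ge T/K.$$
Put
$$M_1=X_1+D^2\zeta_{\bar x}(x),\qquad M_2=X_2-D^2\zeta_{\bar y}(y),\qquad N=M_2+bI-M_1.$$
By (15), $N\ge X_2-X_1$. By (13), $b=o(1)T$. Hence, for large $L$,
$$N\ge0,\qquad\langle N\hat Y,\hat Y\rangle\ge T/K,\qquad\|N\|+\|M_2\|\le KT.\tag{16}$$
We have $(p,M_1)\in\overline J^{2,+}_{\overline O}u(x)$ and $(q,M_2)\in\overline J^{2,-}_{\overline O}u(y)$. In view of (14),
$$F(x,u(x),p,M_1)\le0\le F(y,u(y),q,M_2).\tag{17}$$

*Ellipticity.* We claim that
$$F(x,u(x),p,M_2+bI)-F(x,u(x),p,M_1)\le-T\big(1/K-o(1)\big).\tag{18}$$
In the nonlinear case, this follows from (H3b) and (16), because $\operatorname{Tr}N\ge\langle N\hat Y,\hat Y\rangle$. In the linear case, $p_0=TA(\bar x)Y$, so
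$$A(x)^{-1}p=TY+O(Tr^2+1)=TY+O(1).$$
By (13), the direction of this vector is $\hat Y+o(1)$. Thus (H3a) and (16) give (18).

*Growth.* By (12), (13) and (15), for large $L$,
$$0<|x-y|(1+|p|+|q|)+\varpi(|p|\wedge|q|)|p-q|\le K\kappa+o(1),$$
$$|p|^2+|q|^2+|x-y|(|p|^3+|q|^3)\le K(T^2r^2+T^3r^4)\le K\kappa T.$$
Also $C_1+\omega_2(b)\le K/r=o(1)T$. Write $\bar\omega(s)=\sup_{0<t\le s}\omega_1(t)$. For large $L$, (H2) yields
$$F(y,u(y),q,M_2)-F(x,u(x),p,M_2+bI)\le T\big(K\bar\omega(K\kappa)+K\kappa+o(1)\big).\tag{19}$$

Add (18) and (19), use (17), and divide by $T$. We obtain
$$1/K\le K\bar\omega(K\kappa)+K\kappa+o(1).$$
Here $K$ is independent of $\kappa$ and $L$, and $\bar\omega(0+)=0$. Choosing $\kappa$ small and then $L$ large, both in terms of the data alone, gives a contradiction. Hence $\Phi\le0$. ∎

The linear case is now completely proved. For the nonlinear case, only the Lemma remains.

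## 4. Proof of the Lemma in the nonlinear case

### Solving the boundary condition

By (3), there is a unique number $\sigma_\xi(p)$ with $G_\xi(p+\sigma_\xi(p)\nu(\xi))=0$. Moreover, for every real $t$,
$$|t-\sigma_\xi(p)|\le K|G_\xi(p+t\nu(\xi))|.$$
Take $t=0$, $t=\sigma_\xi(q)$ and $t=\sigma_\eta(p)$ in turn. By (4),
$$|\sigma_\xi(p)|\le K(1+|p|),\quad|\sigma_\xi(p)-\sigma_\xi(q)|\le K|p-q|,\quad|\sigma_\xi(p)-\sigma_\eta(p)|\le K(1+|p|)|\xi-\eta|.$$
Since (10) allows bounded errors, we may cut off near $p=0$. The function $h_\xi(p)=\min(1,|p|)\,\sigma_\xi(p)$ vanishes at $0$, is $K$-Lipschitz in $p$, and satisfies
$$|h_\xi(p)-h_\eta(p)|\le K|p||\xi-\eta|,\qquad|G_\xi(p+h_\xi(p)\nu(\xi))|\le K.\tag{20}$$

For $t>0$ and $v,z\in\mathbb R^n$ with $z\ne0$, define
$$k_\xi(t,v)=\frac{h_\xi(\tau(t)v)}{\tau(t)},\qquad s_\xi(z)=k_\xi(|z|,z),\qquad s_\xi(0)=0.$$
The function $k_\xi$ is locally Lipschitz, and $|k_\xi|\le K|v|$. By (6), almost everywhere,
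$$|D_vk_\xi|\le K,\qquad|\partial_tk_\xi|\le K|v|\,|\tau'(t)|/\tau(t)\le K|v|/t.$$
So $k_\xi$ is $K$-Lipschitz on the convex cone $\mathcal C=\{(t,v):t>0,\ |v|\le2t\}$. Together with (20), this gives
$$|s_\xi(z)-s_\xi(z')|\le K|z-z'|,\qquad|s_\xi(z)-s_\eta(z)|\le K|z||\xi-\eta|.\tag{21}$$

### Definition of $\rho$

Let $\delta=(1-\alpha)/2$, and let $m\ge1$ be large. Until $m$ is fixed, all constants are independent of it. With $Z=\langle\nu(\xi),Y\rangle$, define
$$\rho_\xi(Y)^2=\min_{z\in\mathbb R^n}Q_{\xi,z}(Y),\qquad Q_{\xi,z}(Y)=|Y|^2+mZ^2+2s_\xi(z)Z+\delta|Y-z|^2.\tag{22}$$
The minimum exists because $s_\xi$ grows at most linearly. It equals $0$ at $Y=0$, and we show below that it is positive elsewhere. The purpose of this definition is that the nonsmooth function $s_\xi$ is evaluated only at the parameter $z$. Each $Q_{\xi,z}$ is therefore a quadratic polynomial in $Y$.

Fix $\xi$, a point $Y\ne0$ and a minimizer $z$, and drop $\xi$ from the notation. The inequality $Q_z(Y)\le Q_Y(Y)$ and (21) give $\delta|Y-z|^2\le K|Y-z||Z|$. Hence
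$$|Y-z|\le K|Z|,\qquad\text{and so}\qquad|z|+|s(z)|\le K|Y|.\tag{23}$$
Put
$$E=(|Y|^2+mZ^2)^{1/2},\qquad P=\tfrac12DQ_z(Y)=Y+s(z)\nu+mZ\nu+\delta(Y-z).$$
By (23),
$$Q_z(Y)=E^2+O(|Y||Z|),\qquad\langle P,Y\rangle=E^2+O(|Y||Z|).\tag{24}$$
Since $|Y||Z|\le E^2/\sqrt m$, both quantities equal $E^2(1+O(m^{-1/2}))$. In particular, for large $m$, the number $\rho=\rho(Y)$ is well defined, $E/2\le\rho\le2E$, and $\langle P,Y\rangle\ge E^2/2$.

The function $f=w(\sqrt{Q_z})$ is smooth near $Y$ and touches $w\circ\rho$ from above there. Its derivatives are given by (7). In particular, $p_0=TP$.

### Concavity

We have $\frac12D^2Q_z=(1+\delta)I+m\,\nu\otimes\nu$ and $2-\alpha=1+2\delta$. By (6), (7) and (24), for large $m$,
$$\langle HY,Y\rangle\le TE^2\big(1+\delta-(2-\alpha)+O(m^{-1/2})\big)\le-\tfrac\delta2T|Y|^2.\tag{25}$$

### The boundary inequality

By (24), $|\rho-E|\le K|Z|$. Also $0\le E-|Y|\le\sqrt m\,|Z|$. With (23), this shows that the points $(\rho,Y)$ and $(|z|,z)$ are at distance $O(\sqrt m\,|Z|)$. Both lie in $\overline{\mathcal C}$, on which $k$, extended by $k(0,0)=0$, is $K$-Lipschitz. Hence
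$$s(z)=k(\rho,Y)+O(\sqrt m\,|Z|).$$
Since $Tk(\rho,Y)=h(TY)$, we obtain
$$p_0=\big[TY+h(TY)\nu\big]+mTZ\,\nu+O(\sqrt m\,T|Z|).$$
By (20), $|G_\xi|\le K$ at the vector in brackets. Thus (3) and (4) give
$$G_\xi(p_0)\ge-K+(m/K-K\sqrt m)\,T|Z|\quad\text{if }Z\ge0,$$
$$G_\xi(p_0)\le K-(m/K-K\sqrt m)\,T|Z|\quad\text{if }Z\le0.$$
In both cases, $|G_\xi(p_0)|\le K+KmT|Z|$.

### Conclusion

Fix $m$, depending only on the data, so large that the earlier requirements hold and $m/K\ge K\sqrt m$. Constants may now depend on $m$. The last three inequalities give (10).

We have $|Y|/2\le\rho\le K|Y|$ and $|Y|/2\le|P|\le K|Y|$. Together with (7) and (25), these give (9) and the first part of (8).

For the second part of (8), use the minimizer $z$ for $(\xi,Y)$ as a competitor for $(\eta,Y)$. By (21), (23) and the Lipschitz continuity of $\nu$,
$$\rho_\eta(Y)^2-\rho_\xi(Y)^2\le Q_{\eta,z}(Y)-Q_{\xi,z}(Y)\le K|\xi-\eta||Y|^2.$$
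Exchange $\xi$ and $\eta$, and divide by $\rho_\xi(Y)+\rho_\eta(Y)\ge|Y|$.

Finally, $\rho$ is continuous, because $Q$ is jointly continuous and the minimizers in (22) are locally bounded by (23). This proves the Lemma, and with it the Theorem. ∎

**Remark.** With this dependence on the data, the range $\alpha<1$ is optimal. In the upper half-plane, consider the harmonic functions $u_\varepsilon(z)=\operatorname{Re}\big((z+i\varepsilon)\log(z+i\varepsilon)\big)$ for $0<\varepsilon<1$. They are locally uniformly bounded, and their normal derivatives on the boundary are smooth and bounded by $\pi$. Yet $|Du_\varepsilon(0)|\to\infty$ as $\varepsilon\to0$.
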